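# Exact Statistics of Nonlinear Transport in a Quantum Point Contact with Coherent Mixing of Open and Trapped Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat, to all orders in multiple reflections, a quantum point contact (QPC) in which soft, nonreflecting scatterers completely mix $m$ open modes with $n$ modes trapped in a bulge. We find the joint distribution of the transmission eigenvalues for all $m$ and $n$. We also find the variance of the rectification coefficient for all $m\ge2$, all $n$, and any prescribed voltage drop. The known laws for a chaotic cavity are the limit $n\to\infty$. The amplitude of the electrostatic Aharonov-Bohm term in the current is determined exactly. For one trapped mode we obtain the full covariance of the current at arbitrary driving voltage, gate voltage and temperature.

---

A quantum point contact can rectify at voltages far below the spacing of its transverse levels [1]. Zagoskin and Shekhter [2] attributed this to interference between transverse modes mixed by soft potentials. Forward scattering alone cannot change the current, so their mechanism relies on indirect backscattering through modes trapped in a bulge of the channel [3]. They kept a single passage of the electron through the bulge and left the amplitude of the oscillating current as a free constant. A trapped mode, however, is reflected totally, and in general the further passages are not small.

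Later work covers limiting cases. Independent narrow trapped levels were treated in linear response in Ref. [4]. For a chaotic cavity, which has infinitely many internal modes, the distributions of the transmission eigenvalues [5] and of the delay times and conductance derivatives [6] are known. Nonlinear conductance fluctuations of such a cavity, including screening, were calculated for many open channels [7]. A real QPC has a few open and a few trapped modes, and to our knowledge no exact statistics exist for this case.

Here we obtain them for the bulge model of Ref. [2] with complete mode mixing. The main results are the distribution (18), the variance of the rectification coefficient (20), (21), and the finite-voltage formulas (26)–(29). Complete mixing is described by uniformly distributed unitary matrices, as was done for a double-barrier junction in Ref. [8]. Our distribution contains a hypergeometric function of matrix argument. A function of this kind also occurs for a chaotic cavity with a nonideal lead [9].

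The bulge carries $N=m+n$ modes, of which $m\ge1$ pass the two bottlenecks and $n\ge1$ are reflected there. Right-moving waves cross the bulge with the matrix

$$
t=t_2Ut_1=\begin{pmatrix}A&B\\ C&D\end{pmatrix},\qquad U_{jl}=\delta_{jl}e^{i\sigma_j(\epsilon,V,V_g)},\tag{1}
$$

where $A$ is $m\times m$. There is no magnetic field, so left-moving waves cross it with $t^{\mathsf T}$. The scatterers $t_1,t_2$ are independent and uniformly (Haar) distributed on $U(N)$. They absorb the reflection phases and do not depend on the energy $\epsilon$ or the voltages. As in Ref. [2], the WKB phases $\sigma_j$ are set by a prescribed potential $\varphi(x;V,V_g)$, and $m,n$ stay constant in the energy window considered.

Summing all passages gives the reflection and transmission matrices

$$
r=C^{\mathsf T}(1-DD^{\mathsf T})^{-1}C,\qquad \tau=A+BD^{\mathsf T}(1-DD^{\mathsf T})^{-1}C,\tag{2}
$$

and the current

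$$
I=\frac{2e}{h}\int d\epsilon\,[n_F(\epsilon-\mu_L)-n_F(\epsilon-\mu_R)]\,G,\qquad G={\rm Tr}\,\tau^\dagger\tau=\sum_{i=1}^mT_i .\tag{3}
$$

The one-passage approximation replaces $\tau$ by $A$. We write $R_i=1-T_i$, $\rho=\sum R_i$ and $s=\sum R_iT_i$.

At zero temperature, with $\mu_{L,R}=E_F\pm eV/2$, we have $I=(2e^2/h)(GV+G_2V^2+\dots)$, where

$$
G_2=\sum_j\theta_j\frac{\partial G}{\partial\sigma_j},\qquad \theta_j=\frac{\partial\sigma_j}{\partial V}=-\frac e\hbar\int\frac{dx}{v_j(x)}\frac{\partial\varphi}{\partial V},\tag{4}
$$

and $v_j$ is the velocity in mode $j$. A small voltage $V_0\sin\omega t$ thus produces the rectified current $(e^2/h)G_2V_0^2$.

We first describe the scattering states. The inverse in (2) fails to exist only if there is a bound state, that is, if $t$ maps a real vector of trapped amplitudes to another such vector. For a given unit vector this imposes $2m+n$ conditions, and the vector has $n-1$ parameters. The exceptional matrices therefore form an algebraic set $\mathcal S$ of codimension at least $2m+1\ge3$.

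Outside $\mathcal S$ we choose a basis of $2m$ real wave functions. Their left-moving amplitudes are the complex conjugates of the right-moving ones, and their trapped amplitudes are real at both bottlenecks. Taking them as columns,

$$
t\begin{pmatrix}\alpha\\X\end{pmatrix}=\begin{pmatrix}\beta\\Y\end{pmatrix},\qquad \alpha^\dagger\alpha+X^{\mathsf T}X=\beta^\dagger\beta+Y^{\mathsf T}Y,\tag{5}
$$

with real $n\times2m$ matrices $X,Y$. Let $\Psi=\binom{\alpha}{\bar\beta}$ be the matrix of incoming amplitudes. By (5), $\Psi^\dagger\Psi$ is real, so we can normalize it to $1$. This fixes the basis up to a real rotation. Then $P=\alpha^\dagger\alpha$ is a projector, $\beta^\dagger\beta=1-\bar P$ and $r=\bar\alpha\alpha^\dagger$. We define real matrices $E,J,Z$ by

$$
P=\tfrac12(1+E+iJ),\qquad W\equiv X^{\mathsf T}X=Z-\tfrac12E,\qquad Y^{\mathsf T}Y=Z+\tfrac12E.\tag{6}
$$

Here $E$ is symmetric, $J$ is antisymmetric, and $Z\ge0$ measures the intensity in the trapped modes.

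The condition $P^2=P$ gives $EJ=-JE$ and $E^2-J^2=1$. Since $r^\dagger r=\alpha\bar P\alpha^\dagger$ and $P\bar PP=E^2P$, the matrix $\hat R=E^2$ has each $R_i$ as a double eigenvalue. Let $\Pi_i$ project on the corresponding plane and put $Z_i={\rm Tr}\,\Pi_iZ$. In this plane $E$ has eigenvalues $\pm\sqrt{R_i}$, and $J$ interchanges the eigenvectors.

Let $k=\min(m,n)$. With probability one, exactly $k$ of the $R_i$ are nonzero, and these are distinct and less than $1$. Indeed, ${\rm rank}\,r\le k$, the other conditions express the nonvanishing of analytic functions, and they hold when $t$ mixes $k$ separate pairs of modes generically. The remaining $m-k$ channels have $C\alpha=0$ and $X=Y=0$, so $Z_i=0$ for them.

Now let $\delta t=itK$ with Hermitian $K$, and write $\psi=\binom\alpha X$. Vary the first equation in (5), multiply by $\psi^\dagger t^\dagger$ and take the imaginary part. Up to a rotation of the basis,

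$$
\delta\Psi=-i\Psi Q,\quad Q={\rm Re}\,\psi^\dagger K\psi,\qquad \delta E=[J,Q],\qquad \delta G=-2\,{\rm Tr}\,\Omega Q .\tag{7}
$$

The symmetric matrix $\Omega=EJ$ anticommutes with $E$ and $J$, and $\Omega^2=\hat R(1-\hat R)$.

The nonlinear response thus involves $Z$, which is correlated with the $T_i$. We handle this with two identities, both expressing the standard fact that the divergence of a vector field on $U(N)$ averages to zero. To evaluate divergences we use the rule, for maps on real symmetric matrices,

$$
{\rm trace}\,[F\mapsto{\rm sym}(L_1FL_2)]=\tfrac12\left({\rm Tr}L_1\,{\rm Tr}L_2+{\rm Tr}\,L_1^{\mathsf T}L_2\right),\tag{8}
$$

where ${\rm sym}\,L=(L+L^{\mathsf T})/2$.

The first identity comes from the field $\delta t=\kappa-t\kappa^\dagger t$. For constant $\kappa$ its divergence is $-2N\,{\rm Re\,Tr}\,\kappa^\dagger t$. It preserves a relation $t\psi=\psi'$ if $\delta\psi=\kappa^\dagger\psi'$ and $\delta\psi'=\kappa\psi$. Hence a block-diagonal $\kappa$ with a real lower block carries real states into real states. We take

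$$
\kappa={\rm diag}\,(-\beta F\alpha^\dagger,\;YFX^{\mathsf T}),\tag{9}
$$

where the real symmetric matrix $F$ is a function of $E,J,Z$ that transforms covariantly under basis rotations.

Both $\alpha^\dagger\alpha$ and $\beta^\dagger\beta$ then change by
$$-PF(1-\bar P)-(1-\bar P)FP=-\Gamma-\tfrac i2\{J,F\},\qquad \Gamma=\tfrac12(F-JFJ-EFE).$$
Both $X^{\mathsf T}X$ and $Y^{\mathsf T}Y$ change by $2ZFZ-\frac12EFE$. Multiplying the basis by $1+\Gamma$ restores the normalization, and the total variations are

$$
\begin{aligned}
\delta_FE&=\{\Gamma,E\},&\delta_FZ&=2ZFZ-\tfrac12EFE+\{\Gamma,Z\},\\
\delta_FJ&=\{\Gamma-F,J\},&\delta_F\Omega&=\{\Gamma,\Omega\}-\hat RF\Omega-\Omega F\hat R .
\end{aligned}\tag{10}
$$

From (8), for any fixed $L$,

$$
{\rm trace}\,[F\mapsto{\rm sym}(\Gamma L)]=\tfrac m2{\rm Tr}L,\qquad {\rm trace}\,[F\mapsto{\rm sym}(\Omega\Gamma L)]=\tfrac12{\rm Tr}\,\Omega L.\tag{11}
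$$

The divergence of the field (9) has four parts.

(i) At fixed $\kappa$ it equals $-2N\,{\rm Tr}F(Z-\frac12)$, because (5) implies $Y^{\mathsf T}DX-\beta^\dagger A\alpha=Y^{\mathsf T}Y-P$.

(ii) The variation of $\alpha,\beta$ in (9) adds $-2m\,{\rm Tr}F$, and that of $X,Y$ adds $2n\,{\rm Tr}FZ$.

(iii) The renormalization replaces $F$ by $F+\{\Gamma,F\}$, which adds $m\,{\rm Tr}F$ by (11).

(iv) The variation of $F$ itself adds ${\rm Div}F\equiv{\rm trace}\,[F'\mapsto\delta_{F'}F]$.

In (iii) and (iv), cyclicity converts the trace over $\kappa$ into one over symmetric matrices. Adding the four parts gives

$$
2m\langle{\rm Tr}FZ\rangle=\langle n\,{\rm Tr}F+{\rm Div}F\rangle.\tag{12}
$$

We must check that $\mathcal S$ gives no boundary term. Multiply $F$ by a smooth decreasing cutoff $\chi({\rm Tr}Z/L)$, so that the field and its divergence are bounded. A tube of radius $\varepsilon$ around $\mathcal S$ has volume $O(\varepsilon^3)$, so cutting it out smoothly costs $O(\varepsilon^2)$. Thus (12) holds with the cutoff.

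By (10), $0\le\delta_1{\rm Tr}Z\le2({\rm Tr}Z)^2+2{\rm Tr}Z$. The scalar choices $F=\chi$ and $F=\chi\,{\rm Tr}Z$ then give, as $L\to\infty$,
$$\langle{\rm Tr}Z\rangle\le n,\qquad (m-1)\langle({\rm Tr}Z)^2\rangle\le n(mn+1).$$
By dominated convergence the cutoff can be removed if $F$ is independent of $Z$. For $m\ge2$ it can also be removed if $F$ is linear in $Z$.

Take $F=\sum g_i\Pi_i$, where $g_i$ depends on $R_i$ and symmetrically on the other eigenvalues. In the eigenbasis of $E$, with eigenvalues $e_a$, we have $\delta\hat R_{ab}=(e_a+e_b)^2\Gamma_{ab}$. The variation $\delta F_{ab}$ is this quantity times a divided difference of $g$. By (8), the element $\Gamma_{ab}$ enters the trace with weight $(1-e_ae_b)(1+\delta_{ab})/4$ whenever $e_a\ne-e_b$. Derivatives of $g_i$ with respect to other eigenvalues do not contribute, since $F'=\Pi_i$ changes only $R_i$. Equation (12) becomes

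$$
[\![g]\!]\equiv\Big\langle\sum_ig_iZ_i\Big\rangle=\frac1m\Big\langle\sum_i\Big(ng_i+2R_iT_i\frac{\partial g_i}{\partial R_i}\Big)+\sum_{i<l}(R_iT_l+R_lT_i)\frac{g_i-g_l}{R_i-R_l}\Big\rangle,\tag{13}
$$

with sums over all $m$ channels. For polynomial $g$, the right side is the average of a polynomial in the $T_i$.

The second identity comes from $\delta t=t\begin{pmatrix}0&\kappa\\-\kappa^\dagger&0\end{pmatrix}$, which has no divergence for a constant $m\times n$ matrix $\kappa$. Write $\alpha^\dagger\kappa=w_1^{\mathsf T}+iw_2^{\mathsf T}$ with real $w_1,w_2$. The columns of $\delta\psi+iK\psi$ solve the unperturbed problem, except that their trapped part on the left has imaginary part $w_2$. Their component along the real states is ${\rm Re}(\alpha^\dagger\kappa X)=w_1^{\mathsf T}X$, and the remainder is linear in $w_2$. Therefore

$$
Q=2\,{\rm sym}(w_2^{\mathsf T}X),\qquad \delta X=w_1+Xw_1^{\mathsf T}X+\Sigma w_2,\tag{14}
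$$

where the real matrix $\Sigma$ depends only on $t$.

We choose $\kappa=\alpha FX^{\mathsf T}$ with $F=\sum_i(h_i/R_i)E\Pi_i$, where $h_i$ vanishes for $R_i$ near zero. The divergence has three parts.

(i) The variation of $X$ gives $n\,{\rm Tr}PF+{\rm Re\,Tr}PFW$. The matrix $\Sigma$ drops out because its coefficient is ${\rm Im\,Tr}PF=0$.

(ii) The variation of $\alpha$ gives the trace of $Q\mapsto-{\rm sym}[(1+E)QFW]$, which is $-m\,{\rm Tr}FW-{\rm Re\,Tr}PFW$.

(iii) The variation of $F$ gives the trace of $Q\mapsto{\rm sym}(J\,\delta F\,W)$. Let $f_{ab}$ be the divided differences of the eigenvalues $h_a/e_a$ of $F$ with respect to $e_a$, and let $e_{\bar b}=-e_b$. By (7) and (8), this trace is
$$-\tfrac12\sum_bW_{bb}\Big[\sum_aT_af_{ab}+T_b(f_{bb}+f_{\bar bb})\Big].$$
For $b$ in plane $i$, the sum of $f_{ab}$ over $a$ in plane $l$ is $2(h_i-h_l)/(R_i-R_l)$, or $2\partial h_i/\partial R_i$ if $l=i$.

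Parts (i) and (ii) add up to $N\sum h_i-m\,{\rm Tr}FZ$. The last term averages to zero, since $t\to t^\dagger$ preserves $Z$ and reverses $E$. There is no boundary term, because the field is square integrable and the gradient of the tube cutoff has $L^2$ norm $O(\varepsilon^{1/2})$. We obtain

$$
\Big\langle\sum_iZ_i\Big(2T_i\frac{\partial h_i}{\partial R_i}+\sum_{l\ne i}T_l\frac{h_i-h_l}{R_i-R_l}\Big)\Big\rangle=N\Big\langle\sum_ih_i\Big\rangle.\tag{15}
$$

The identities (13) and (15) determine the distribution of the $k$ nontrivial eigenvalues. Write it as $\mathcal P=j\Phi$, with
$$j=\prod_{i<l}|T_i-T_l|\prod_iT_i^{-1/2}R_i^{(m-k)/2},$$
and let $\omega_i$ be $\Phi$ times the conditional mean of $Z_i$. At this stage $\Phi$ and $\omega_i$ are understood as distributions. Put
$$a=\tfrac12(m+k+1),\qquad c=a+\tfrac N2,\qquad \partial_i=\partial/\partial T_i,\qquad y_i=R_iT_i\partial_i\Phi .$$
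For distinct $T_i\in(0,1)$, integration by parts in (13) and (15) gives

$$
m\omega_i=(N-2aT_i)\Phi+2y_i,\qquad 2T_i\partial_i\omega_i+m\omega_i+T_i\sum_{l\ne i}\frac{\omega_i-\omega_l}{T_i-T_l}=N\Phi,\tag{16}
$$

where now $i,l\le k$. Eliminating $\omega_i$,

$$
R_iT_i\partial_i^2\Phi+\Big[c-\tfrac{k-1}2-\Big(2a+1-\tfrac{k-1}2\Big)T_i\Big]\partial_i\Phi+\frac12\sum_{l\ne i}\frac{y_i-y_l}{T_i-T_l}=a^2\Phi.\tag{17}
$$

Muirhead proved that the only symmetric solution of these $k$ equations that is analytic at $T=0$ is a multiple of ${}_2F_1(a,a;c;T)$, the Gauss function of a real symmetric matrix argument (Ref. [10], Sec. 7.5).

To prove analyticity, regard the $T_i$ as the eigenvalues of $M^{\mathsf T}M$, where $M$ is a real $2c\times k$ matrix of norm less than $1$. Lebesgue measure on $M$ has the radial density $\prod|T_i-T_l|\prod T_i^{c-(k+1)/2}$. In (15) take
$$h_i=T_i^{-1}f\prod_lT_l^{c-k/2}R_l^{-(m-k)/2},$$
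with $f$ smooth, symmetric and zero when any $T_l$ is near $1$, and eliminate $Z_i$ by (13). Since $c-k/2\ge2$, the matrices $F$ needed in both identities are continuously differentiable, also where the $T_i$ vanish or coincide. It follows that $\Phi$ is a weak solution of the sum of Eqs. (17) in the whole ball $\|M\|<1$.

Up to a constant and a multiple of the dilation operator, this sum is the radial part of $\frac14[\nabla_M^2-\sum_\mu(\partial_{M\xi_\mu})^2]$. Here the $\xi_\mu$ form an orthonormal basis of symmetric $k\times k$ matrices. The operator has polynomial coefficients, and its symbol $|p|^2-|{\rm sym}\,M^{\mathsf T}p|^2$ is positive for $p\ne0$ in the ball. By elliptic regularity $\Phi$ is analytic there. Restricting to diagonal $M$ shows that it is analytic in the $T_i$ at zero. Hence

$$
\boxed{\;\mathcal P(T)\propto\prod_{i<l}|T_i-T_l|\prod_{i=1}^kT_i^{-1/2}(1-T_i)^{(m-k)/2}\;{}_2F_1\!\left(a,a;a+\tfrac N2;T\right).\;}\tag{18}
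$$

Since $t$ is Haar distributed whatever the phases are, (18) holds at every energy and voltage. The mean current is therefore linear in $V$, and the rectified current has zero mean. If the whole voltage drops at one end, as in Ref. [2], the zero-temperature differential conductance is $(2e^2/h)\sum T_i$. Equation (18) then gives its distribution at any bias. For $n\to\infty$ the hypergeometric factor tends to $1$, and we recover the circular orthogonal ensemble [5].

We turn to the rectification coefficient and assume $m\ge2$. By (7), $G_2=-2\,{\rm Tr}KH$, with $H=\psi\Omega\psi^\dagger$ and $K=t_1^\dagger\,{\rm diag}(\theta_j)\,t_1$. Put $z={\rm Tr}\,\Omega Z$ and $\zeta={\rm Tr}\,[(\Omega Z)^2]$. From $\psi^\dagger\psi=Z+(1+iJ)/2$ we have
$${\rm Tr}H=z,\qquad {\rm Tr}H^2=\zeta+\sum_i R_iT_iZ_i+\tfrac12\sum_i R_i^2T_i .$$

We apply (12) twice. For $F=\Omega z$, Eqs. (8) and (10) give ${\rm Div}\,\Omega=0$ and $\delta_\Omega\Omega=0$, with $\Gamma=\hat R\Omega$ in the variation $\delta_\Omega$. Hence
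$${\rm Div}F=\delta_\Omega z=2\zeta+\sum_i R_i^2T_i(2Z_i+1).$$
For $F=\Omega Z\Omega$ we also use (11). The variation of $Z$ contributes $z^2+\zeta+\sum R_iT_i(Z_i+R_i/2)$ to ${\rm Div}F$. The variation of the two factors $\Omega$ contributes $\sum R_iT_iZ_i(m+1-2\rho-2R_i)$. The two resulting equations are

$$
\begin{aligned}
m\langle z^2\rangle-\langle\zeta\rangle&=[\![R^2T]\!]+\tfrac12\Big\langle\sum R_i^2T_i\Big\rangle,\\
(2m-1)\langle\zeta\rangle-\langle z^2\rangle&=[\![RT(N+2-2\rho-2R)]\!]+\tfrac12\Big\langle\sum R_i^2T_i\Big\rangle.
\end{aligned}\tag{19}
$$

They give $\langle{\rm Tr}H^2\rangle=m\langle z^2\rangle+[\![RT^2]\!]$ and

$$
\Theta\equiv4\langle z^2\rangle=\frac{4}{(m-1)(2m+1)}\Big\{[\![RT(N+2-2\rho+(2m-3)R)]\!]+m\Big\langle\sum R_i^2T_i\Big\rangle\Big\}.\tag{20}
$$

Because $t_2$ is Haar distributed, $K$ is independent of $t$. Its distribution is invariant under unitary conjugation. Let $\bar\theta$ and $(\Delta\theta)^2$ be the mean and variance of the $N$ numbers $\theta_j$. Averaging over $K$ gives

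$$
\boxed{\;\langle G_2^2\rangle=\bar\theta^{\,2}\,\Theta+\frac{(\Delta\theta)^2}{N^2-1}\Big\{(mN-1)\Theta+4N[\![RT^2]\!]\Big\}.\;}\tag{21}
$$

By (13), every term is the average of an explicit polynomial with the density (18). The first term comes from a common shift of all phases. The second comes from the shift of the phase differences, which is the electrostatic Aharonov-Bohm mechanism. For $n\to\infty$ we have $[\![g]\!]\simeq(n/m)\langle\sum g_i\rangle$, so that $\Theta\simeq4N^2\langle s\rangle/[m(m-1)(2m+1)]$. This is the value implied by the delay-time distribution of a chaotic cavity [6].

For many modes the averages become elementary. Let $k'=\max(m,n)$ and $\Lambda=T^{-1}-1$. Apply Euler's transformation and Euler's integral (Ref. [10], Sec. 7.4) to (18). The density of $\Lambda$, regarded as a symmetric $k\times k$ matrix, is then proportional to
$$\det\Lambda^{(k'-k-1)/2}\int_{0<\mathcal B<1}d\mathcal B\;\frac{\det\mathcal B^{m/2}\det(1-\mathcal B)^{(N-k-1)/2}}{\det(\Lambda+\mathcal B)^{N/2}} .$$
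Rescaling $\Lambda$ by $\mathcal B$ shows that it has the spectrum of a product of three independent matrices. They are a beta matrix with parameters $(\frac{m+1}2,\frac N2)$, a Wishart matrix with $k'$ degrees of freedom, and the inverse of a Wishart matrix with $k$ degrees of freedom.

As $m,n\to\infty$ at fixed ratio, the $S$-transforms of these factors multiply [11]. The self-averaging sum $\rho_y=\sum_i y\Lambda_i/(1+y\Lambda_i)$ therefore obeys

$$
y=\frac{\rho_y}{k-\rho_y}\cdot\frac{m+N-\rho_y}{m-\rho_y}\cdot\frac{\rho_y}{k'-\rho_y}.\tag{22}
$$

Put $\eta=m/(m+2n)$. The value of $\rho_y$ and its first two derivatives with respect to $\ln y$ at $y=1$ give
$$\rho=\tfrac m2(1-\eta),\qquad s=\tfrac m8(1-\eta^2)^2,\qquad s_3\equiv\sum_i R_iT_i(T_i-R_i)=\tfrac12s\eta(1-3\eta^2).$$
To leading order, (13) gives $[\![RT]\!]=(n/m+\eta)s$ and $[\![R^2T]\!]=(n/m+\eta)(s-s_3)/2+s^2/m$. Substituting into (20) and (21),

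$$
\langle G_2^2\rangle\to\frac{(1-\eta^2)^2}{16\eta^2}\Big[(1+5\eta^2+3\eta^4+7\eta^6)\,\bar\theta^{\,2}+2\eta(1+\eta+2\eta^2+\eta^3+3\eta^4)(\Delta\theta)^2\Big].\tag{23}
$$

We now allow arbitrary voltages and temperature. Decompose $G(t)$ into its components in the irreducible representations $\lambda$ of $U(N)$. Let $c_\lambda^2$ be the mean square of a component divided by the dimension of its representation. For two sets of phases $U,U'$ we have $t'=t\,t_1^\dagger ut_1$ with $u=U^\dagger U'$. Averaging over $t_1$ and $t$, Schur's lemma gives

$$
{\rm Cov}(G,G')=\sum_{\lambda\ne0}c_\lambda^2\,\chi_\lambda(u),\tag{24}
$$

where $\chi_\lambda$ is the character. Each term is a positive semidefinite kernel in $U,U'$.

The function $G$ is invariant under left and right multiplication by $U(m)\times O(n)$. The adjoint representation contains just one invariant vector of this subgroup, so the adjoint component of $G$ has the form $\gamma({\rm Tr}AA^\dagger-m^2/N)$. This is the one-passage interference term of Ref. [2], multiplied by a factor $\gamma$ that accounts for all other passages.

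To find $\gamma$ we use $\delta t=\kappa-t\kappa^\dagger t$ once more, with a constant $\kappa$ confined to the open block. Integrate by parts twice and sum over a real orthonormal basis of the $2m^2$ such matrices:

$$
\Big\langle\sum_\kappa\delta_\kappa^2G\Big\rangle=4N^2\big\langle({\rm Tr}AA^\dagger-m^2/N)\,G\big\rangle.\tag{25}
$$

All functions here are bounded, so $\mathcal S$ does not contribute. Let $r'$ be the reflection matrix on the right. From $\delta\alpha=\kappa^\dagger\beta$ and $\delta\beta=\kappa\alpha$ we find $\delta\tau=\kappa-\tau\kappa^\dagger\tau-r'\bar\kappa r$. The unitarity relation $\tau^\dagger r'=-r^\dagger\tau^{\mathsf T}$ then gives
$$\delta_\kappa G=4\,{\rm Re\,Tr}\,\kappa^\dagger\tau(1-\tau^\dagger\tau),\qquad \sum_\kappa\delta_\kappa^2G=8\,[(m-G)^2-s].$$
Since ${\rm Var}({\rm Tr}AA^\dagger)=m^2n^2/[N^2(N^2-1)]$, we conclude that

$$
\gamma=\frac{2(N^2-1)}{m^2n^2}\,\langle\rho^2-s\rangle.\tag{26}
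$$

For many modes, $\gamma\to(1+\eta)^2/2$.

The rectified current is $I_{\rm rect}=\int G\,d\nu$, where $d\nu$ is the weight in (3) averaged over a period of the drive, and $\int d\nu=0$. Keeping only the adjoint character $|{\rm Tr}\,u|^2-1$ in (24) gives, at any amplitude and temperature,

$$
\langle I_{\rm rect}^2\rangle\ge\left(\frac{2\langle\rho^2-s\rangle}{Nmn}\right)^2\sum_{j\ne l}\left|\int d\nu\,e^{i(\sigma_j-\sigma_l)}\right|^2.\tag{27}
$$

For one trapped mode all terms of (24) can be found. Here $D=\sqrt x\,e^{i\vartheta}$, where $\vartheta$ is uniform and $x$ has the density $m(1-x)^{m-1}$. Equation (2) gives

$$
m-G=\frac{(1-x)^2}{|1-D^2|^2}=\frac{1-x}{1+x}\sum_{l=-\infty}^\infty x^{|l|}e^{2il\vartheta}.\tag{28}
$$

A function of $D$ expands in the zonal functions of the complex sphere [12]. For $p\ge q$ these are $D^{p-q}P_q^{(m-1,p-q)}(2x-1)/P_q^{(m-1,p-q)}(1)$, with Jacobi polynomials $P_q$, and for $p<q$ they are the complex conjugates. The mean square of each is the inverse dimension of its representation. The character is
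$$\chi_{pq}(u)=\mathsf h_p(u)\mathsf h_q(\bar u)-\mathsf h_{p-1}(u)\mathsf h_{q-1}(\bar u),\qquad \sum_{p\ge0}\mathsf h_p(u)z^p=\frac1{\det(1-zu)},\quad \mathsf h_{-1}=0 .$$
Rodrigues' formula and $q$ integrations by parts give the coefficients, and so

$$
\begin{gathered}
{\rm Cov}(G,G')=\sum_{\substack{p+q>0\\ p-q\ {\rm even}}}c_{pq}^2\,\chi_{pq}(U^\dagger U'),\\
c_{pq}=c_{qp}=\frac{m!}{(m+q-1)!}\int_0^1dx\,x^p(1-x)^{m+q-1}\frac{d^q}{dx^q}\frac{1-x}{1+x}\qquad(p\ge q).
\end{gathered}\tag{29}
$$

Inserted into (3), this gives the covariance of the current at any two driving and gate voltages, at any temperature.

The terms with $p=q$ contain only differences between the phases of the modes. They describe the average of $G$ over the round-trip phase, which is $m-(1-x)/(1+x)$, whereas a single passage gives $m-(1-x)$. Multiple passages therefore also change the slow intermode oscillations, and they remain relevant when temperature has smeared the individual resonances.

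Equation (28) also provides a check on (20). Differentiating with respect to $\vartheta$ gives
$$\Theta=8m\int_0^1dx\,\frac{x^2(1+x^2)(1-x)^{m-2}}{(1+x)^5}.$$
For $m=2$ this equals $16\ln2-21/2$. Equation (20), evaluated with $Z_1=R_1(1+x)/(1-x)$, gives the same value. For $m=1$ the integral diverges because of rare narrow resonances, so the restriction $m\ge2$ in (21) cannot be dropped. Equations (18) and (24)–(29) do hold for $m=1$.

In conclusion, we have summed all indirect backscattering processes in a QPC with completely mixed modes. The size of the nonlinear, asymmetric response is fixed by the numbers of open and trapped modes and by the voltage dependence of their phases, with no adjustable amplitude. The results extend from a single trapped mode to the chaotic cavity.

Two limitations remain. For $n>1$ we have evaluated only the adjoint term of the finite-voltage series (24). Also, the potential is prescribed, so sample-dependent screening [7] is not included. If the screened potential is uniform in the bulge and its shift lies between those of the two reservoirs, (4) shows that $|G_2|$ is largest for a one-sided voltage drop. Equation (21) evaluated for that drop is then an upper bound on $\langle G_2^2\rangle$.

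**References**

[1] R. Taboryski, A. K. Geim, M. Persson, and P. E. Lindelof, Phys. Rev. B **49**, 7813 (1994).

[2] A. M. Zagoskin and R. I. Shekhter, arXiv:cond-mat/9402032.

[3] M. J. Laughton, J. R. Barker, J. A. Nixon, and J. H. Davies, Phys. Rev. B **44**, 1150 (1991).

[4] A. M. Zagoskin, S. N. Rashkeev, R. I. Shekhter, and G. Wendin, arXiv:cond-mat/9404077.

[5] H. U. Baranger and P. A. Mello, Phys. Rev. Lett. **73**, 142 (1994); R. A. Jalabert, J.-L. Pichard, and C. W. J. Beenakker, Europhys. Lett. **27**, 255 (1994).

[6] P. W. Brouwer, K. M. Frahm, and C. W. J. Beenakker, Phys. Rev. Lett. **78**, 4737 (1997), and arXiv:cond-mat/9809022; P. W. Brouwer, S. A. van Langen, K. M. Frahm, M. Büttiker, and C. W. J. Beenakker, Phys. Rev. Lett. **79**, 913 (1997).

[7] D. Sánchez and M. Büttiker, arXiv:cond-mat/0404387; M. L. Polianski and M. Büttiker, arXiv:cond-mat/0512422 and arXiv:0707.3159. The self-consistent framework is that of T. Christen and M. Büttiker, arXiv:cond-mat/9604029.

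[8] J. A. Melsen and C. W. J. Beenakker, arXiv:cond-mat/9501062.

[9] A. Jarosz, P. Vidal, and E. Kanzieper, arXiv:1412.7970.

[10] R. J. Muirhead, *Aspects of Multivariate Statistical Theory* (Wiley, New York, 1982).

[11] D. Voiculescu, Invent. Math. **104**, 201 (1991); H. Bercovici and D. Voiculescu, Indiana Univ. Math. J. **42**, 733 (1993).

[12] G. B. Folland, Proc. Amer. Math. Soc. **47**, 401 (1975).
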